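\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\sO{{\mathcal O}}
\newcommand\sF{{\mathcal F}}
\newcommand\sM{{\mathcal M}}
\newcommand\sP{{\mathcal P}}
\newcommand\rp{{\mathbf P}}
\newcommand\rz{{\mathbf Z}}
\newcommand\rc{{\mathbf C}}
\newcommand\rd{{\mathbf D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\subjclass[2020]{14F08, 14F17}
\title[Cohomological support loci are not derived invariants]{Cohomological support loci of holomorphic forms\\ are not derived invariants}
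\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that none of the Green--Lazarsfeld loci $V^q(\Omega_X^p)$ with $0<p,q<\dim X$ is a derived invariant of smooth complex projective varieties, in any dimension at least three. The remaining loci are those of the canonical bundle, whose invariance is conjectured by Popa. We also show that the failure is unbounded: for every abelian variety $P$ there are derived equivalent varieties $X$ and $Y$ such that all the loci of $Y$ are contained in the origin, whereas a locus of $X$ has a component isomorphic to $P$. Consequently, derived equivalence does not preserve the finite-dimensionality of the homology of the maximal free abelian cover.
\end{abstract}
\maketitle

\section{Introduction}

Much of the geometry of an irregular variety is recorded by the cohomology of its topologically trivial line bundles, and one would like to know how much of this information is seen by the derived category. Let $X$ be a smooth complex projective variety of dimension $n$. For $L\in \Pic^0(X)$ we write $H^{p,q}(X,L):=H^q(X,\Omega_X^p\otimes L)$. The \emph{cohomological support loci} of Green and Lazarsfeld \cite{GL}, and their union, are
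$$V^q(\Omega_X^p):=\{L\in \Pic^0(X)\;|\;H^{p,q}(X,L)\neq 0\},\qquad V(X):=\bigcup_{p,q}V^q(\Omega^p_X).$$
By Serre duality and Hodge symmetry, the loci on the boundary of the Hodge diamond, i.e. those with $p$ or $q$ in $\{0,n\}$, agree up to sign with the loci $V^k(\omega_X)$. For these there is the following prediction, in which $\rd(X)$ is the bounded derived category of coherent sheaves.

\begin{conj}[\cite{Po} Conjecture 1.2]\label{popa}
If $\rd(X)\cong \rd(Y)$, then $V^k(\omega_X)\cong V^k(\omega_Y)$ for all $k$.
\end{conj}

The conjecture is closely tied to the problem of the derived invariance of Hodge numbers. Lombardi \cite{Lo} proved it for $k=0$ by introducing a twisted form of Hochschild homology, and Caucci and Pareschi \cite{CP} proved it for varieties of maximal Albanese dimension. Lombardi and Popa \cite{LP} reduced the statement for the components through the origin to the invariance of the numbers $h^{0,j}$. The latter is due to Popa and Schnell \cite{PS} for $j=1$ and to Abuaf \cite{Ab} for $j=2$.

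As all Hodge numbers are expected to be derived invariants, it is natural to ask whether all the loci $V^q(\Omega_X^p)$ are. The results of \cite{Lo} point in this direction. The answer is positive for surfaces (\cite{Lo} \S 4.1). For threefolds it is positive for the components through the origin (\cite{Lo} Theorem 4.2), and for the whole loci when $\Aut^0(X)$ is affine (\cite{Lo} Proposition 6.1). In any dimension, the union of the components of $V(X)$ through the origin is a derived invariant (\cite{Lo} Theorem 3.2). Our first theorem shows that the answer is nevertheless negative, at every interior position of the diamond and from dimension three on.

\begin{theorem}\label{main3}
For every $n\geq 3$ there exist derived equivalent smooth projective varieties $X$ and $Y$ of dimension $n$, with torsion canonical bundles, such that for all $0<p,q<n$
$$V^q(\Omega_X^p)\mbox{ consists of four points}\quad\mbox{and}\quad V^q(\Omega_Y^p)\mbox{ consists of six points}.$$
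\end{theorem}

Thus the loci appearing in Conjecture \ref{popa} are the only ones that can be derived invariants. For $n=3$ both varieties are \'etale quotients by $\rz/6$ of the product of a K3 surface and an elliptic curve. In particular both Albanese maps are smooth K3 fibrations; what differs is their monodromy. Theorem \ref{main3} is proved in \S 4.

One could still hope that only isolated points are affected, so that the dimensions of the loci are preserved, as predicted for the canonical bundle in \cite{Po} Variant 1.4. Our second theorem, proved in \S 5, rules this out: a variety with no non-trivial point in any of its loci can have a partner with arbitrarily large ones.

\begin{theorem}\label{mainP}
Let $P$ be an abelian variety of dimension $g\geq 1$. There exist derived equivalent smooth projective varieties $X$ and $Y$, of dimension $g+7$ and irregularity $g+1$, such that
$$V(Y)=\{\sO_Y\}\quad\mbox{and}\quad V(X)=\{\sO_X\}\sqcup P',$$
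where $P'\subset V^1(\Omega_X^{g+1})$ is a divisor in $\Pic^0(X)$ isomorphic to $P$.
\end{theorem}

This has a topological consequence, derived in \S 6. We denote by $X^{\rm ab}$ the covering space of $X$ with group $H_1(X,\rz)/{\rm torsion}$.

\begin{cor}\label{cover}
There exist derived equivalent smooth projective varieties $X$ and $Y$ such that $H_*(Y^{\rm ab},\rc)$ is finite-dimensional and $H_*(X^{\rm ab},\rc)$ is not.
\end{cor}

The reason behind these results is the following. An equivalence $\rd(X)\cong\rd(Y)$ gives rise to Rouquier's isomorphism (\cite{Ro} Th\'eor\`eme 4.18)
$$F:\Aut^0(X)\times \Pic^0(X)\longrightarrow \Aut^0(Y)\times \Pic^0(Y),$$
which may turn a line bundle into an automorphism. By \cite{Lo} this never happens on $V^0(\omega_X)$, nor on the components of $V(X)$ through the origin. It does happen on other components, and then the cohomology of the line bundle is accounted for by the fixed locus of the automorphism rather than by a point of $V(Y)$. We make this precise in \S 2.

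The constructions draw on several earlier ideas. The equivalence in Theorem \ref{main3} is an algebraic counterpart of the Fricke T-duality of CHL models studied by Persson and Volpato \cite{PV}, in which a symmetry of a K3 surface is traded for the quantum symmetry of its orbifold. We realize it with the involutions of van Geemen and Sarti \cite{vGS} and the relative Fourier--Mukai transforms of Bridgeland and Maciocia \cite{BM}. The point is to add an automorphism of order three which is not dualized, and which tells the two sides apart. In Theorem \ref{mainP} the equivalence comes from \cite{Mu}, \cite{Pl} and \cite{BKR}. Hiding the cohomology of a branched cover by a cohomologically trivial free action is a device familiar from rational cohomology tori \cite{DJL}.

We stress that this paper settles neither Conjecture \ref{popa} nor the invariance of the Hodge numbers. Our examples are consistent with both.

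\section{Twisted Hochschild homology and fixed loci}

All varieties are smooth, projective and defined over $\rc$, and all functors are derived. For a pair $(\psi,M)\in\Aut^0(Y)\times\Pic^0(Y)$, the twisted Hochschild homology of \cite{Lo} (with $m=1$) is
$$HH_*(Y,\psi,M):=\bigoplus_k{\rm Ext}^k_{Y\times Y}\big(j_*\sO_Y,(1,\psi)_*(\omega_Y\otimes M)\big),$$
where $j$ is the diagonal embedding. By \cite{Lo} Theorem 1.1, pairs which correspond under $F$ have isomorphic twisted Hochschild homology. The next statement combines this with the orbifold Hochschild--Kostant--Rosenberg theorem. It is not used in the proofs of the main theorems, but it shows where counterexamples must be sought.

\begin{prop}\label{fixed}
Suppose that $\rd(X)\cong\rd(Y)$ and $F(1,L)=(\psi,M)$. Then the fixed locus $Y^\psi$ is smooth, possibly empty, and for every $k$
$$\bigoplus_{q-p=k}H^{p,q}(X,L)\cong\bigoplus_{q-p=k}H^{p,q}\big(Y^\psi,M|_{Y^\psi}\big).$$
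\end{prop}
\begin{proof}
Let $n=\dim Y$. The derived dual of $j_*\sO_Y$ is $j_*\omega_Y^{-1}[-n]$, so by adjunction the piece of degree $k+n$ of $HH_*(Y,\psi,M)$ is $H^k\big(Y,(1,\psi)^*j_*\sO_Y\otimes M\big)$. It vanishes if $Y^\psi$ is empty.

The automorphism $\psi$ lies in the image of $\Pic^0(X)$ in $\Aut^0(Y)$. This is an abelian variety acting faithfully, hence with finite stabilizers. So if $Y^\psi\neq\emptyset$, then $\psi$ has finite order. In this case $Y^\psi$ is smooth and $(1,\psi)^*j_*\sO_Y\cong\bigoplus_p\Omega^p_{Y^\psi}[p]$ by \cite{ACH}. We obtain the right hand side of the statement. The same computation for $(X,1,L)$ gives the left hand side.
\end{proof}

In particular $F$ identifies $V(X)$ with $V(Y)$ whenever the abelian subvarieties of $\Aut^0(X)$ and $\Aut^0(Y)$ act freely.

\section{Cohomological support loci of quotients}

We write $H(X,L):=\bigoplus_{p,q}H^{p,q}(X,L)$, omitting $L$ if it is trivial. We use the same symbol for a line bundle and its pull-backs. Two standard facts will be used throughout. First, if $A$ is an abelian variety and $L\in\Pic^0(A)$ is non-trivial, then $H(A,L)=0$. Second, if a finite group $\Gamma$ acts on $M$ with smooth quotient $X$, then
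\begin{equation}\label{inv}
H^{p,q}(X,L)\cong H^{p,q}(M,L)^\Gamma,
\end{equation}
where the pull-back of $L$ carries its canonical linearization.

\subsection{\'Etale quotients}

\begin{lemma}\label{chars}
Let $\Gamma$ be a finite subgroup of an abelian variety $B$, and suppose that $\Gamma$ also acts on a variety $S$ with $q(S)=0$. Let $X=(S\times B)/\Gamma$. Then $V^q(\Omega_X^p)$ is in bijection with the set of characters of $\Gamma$ occurring in $H^{p,q}(S\times B)$.
\end{lemma}
\begin{proof}
The map $X\to B/\Gamma$ has connected fibers and $q(X)=\dim B$. Hence $\Pic^0(X)=\Pic^0(B/\Gamma)$. By \eqref{inv} and the K\"unneth formula, $H(X,L)=0$ unless $L$ becomes trivial on $B$. The line bundles that do are the bundles $L_\chi$ attached to the characters $\chi$ of $\Gamma$. They are pairwise distinct, and $H^{p,q}(X,L_\chi)\cong\big(H^{p,q}(S\times B)\otimes\chi\big)^\Gamma$.
\end{proof}

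\subsection{Quotients with transversal nodes}
Let a finite group $\Gamma$ act faithfully on a variety $M$. Assume that the only non-trivial element with fixed points is an involution $\sigma$, and that $M^\sigma$ has pure codimension two. On the blow-up $\widetilde M$ of $M$ along $M^\sigma$, the fixed locus of $\sigma$ is the exceptional divisor. Hence
$$Q(M):=\widetilde M/\Gamma$$
is a smooth projective variety. It is the blow-up of $M/\Gamma$ along its singular locus.

\begin{lemma}\label{nodes}
\begin{enumerate}
\item[(i)] $\rd(Q(M))$ is equivalent to the equivariant derived category $\rd^\Gamma(M)$.
\item[(ii)] If $M\to J$ is a $\Gamma$-invariant morphism to an abelian variety and $L\in\Pic^0(J)$, then
$$H^{p,q}(Q(M),L)\cong H^{p,q}(M,L)^\Gamma\oplus H^{p-1,q-1}(M^\sigma,L)^\Gamma.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=\dim M$ and let $N$ be the main component of the $\Gamma$-Hilbert scheme of $M$. By \cite{BKR} Theorem 1.1, we have $\rd(N)\cong\rd^\Gamma(M)$ provided that stabilizers act on tangent spaces with determinant one and $\dim N\times_{M/\Gamma}N\leq n+1$. Near a singular point, $M/\Gamma$ is \'etale locally $(\rc^2/\pm1)\times\rc^{n-2}$, and $N$ is obtained by blowing up the vertex of the first factor. So $N=Q(M)$ and both conditions hold. This proves (i). Part (ii) follows from \eqref{inv} for $\widetilde M$ and the blow-up formula. The latter is given by pull-back and Gysin maps, and is therefore equivariant.
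\end{proof}

\begin{lemma}\label{dual}
Let $\Gamma$ act on an abelian variety $A$ by group automorphisms, and on the dual $\widehat A$ by $\gamma\cdot\alpha=(\gamma^{-1})^*\alpha$. Then $\rd^\Gamma(A\times U)\cong\rd^\Gamma(\widehat A\times U)$ for every variety $U$ with an action of $\Gamma$.
\end{lemma}
\begin{proof}
The normalized Poincar\'e bundle $\sP$ is invariant under the diagonal action of $\Gamma$. The isomorphisms $\gamma^*\sP\cong\sP$ which are the identity at the origin form a linearization. So $\sP\boxtimes\sO_{\Delta_U}$ is a diagonally linearized kernel, and it defines an equivalence $\rd(A\times U)\cong\rd(\widehat A\times U)$ by \cite{Mu}. Such a kernel induces an equivalence of the equivariant categories (\cite{Pl} Lemma 5).
\end{proof}

\section{Proof of Theorem \ref{main3}}

\subsection{Two K3 surfaces}
Consider the following elliptic curves over $K=\rc(w)$:
$$C:\ y^2=x(x^2+wx+1),\qquad C':\ y^2=x(x^2-2wx+w^2-4).$$
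Let $\tau\in C$ and $\tau'\in C'$ be the $2$-torsion points $(0,0)$. There is an isogeny $C\to C'$ with kernel $\langle\tau\rangle$, whose dual has kernel $\langle\tau'\rangle$ (\cite{Sil} Example III.4.5).

We substitute $w=s^3$ and let $S$ and $S'$ be the resulting relatively minimal elliptic surfaces over the $s$-line. Their discriminants are $16(s^6-4)$ and $256(s^6-4)^2$. In the coordinate $u=1/s$ they have equations
$$y^2=x(x^2+ux+u^8),\qquad y^2=x(x^2-2ux+u^2-4u^8).$$
At $u=0$ the discriminants of these equations vanish to order $18$ and $12$ respectively, and $c_4$ vanishes to order $2$. At the roots of $s^6=4$ the invariant $c_4$ does not vanish. The singular fibers are therefore
$$6\,I_1+I_{12}^*\ \mbox{ on }S,\qquad 6\,I_2+I_6^*\ \mbox{ on }S'.$$
Both Euler numbers are $24$, so $S$ and $S'$ are K3 surfaces, with $2$-form $ds\wedge dx/y$.

Let $\zeta=e^{2\pi i/3}$. The group $\Gamma=\langle t\rangle\times\langle h\rangle\cong\rz/2\times\rz/3$ acts on both surfaces: $t$ is the translation by the section $(0,0)$, and $h(x,y,s)=(x,y,\zeta s)$. The $2$-form is fixed by $t$ and is multiplied by $\zeta$ under $h$.

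\begin{lemma}\label{table}
The simultaneous eigenspaces of $(t,h)$ have the following dimensions:
$$\begin{array}{c|cccccc}
 &(1,1)&(1,\zeta)&(1,\zeta^2)&(-1,1)&(-1,\zeta)&(-1,\zeta^2)\\ \hline
H^{1,1}(S)&10&1&1&8&0&0\\
H^{1,1}(S')&10&1&1&4&2&2
\end{array}$$
\end{lemma}
\begin{proof}
We compute the Euler numbers of the fixed loci of $h$, $t$ and $th$.

The fixed points of $h$ lie over $s=0$ and $s=\infty$. The fiber over $0$ is a smooth elliptic curve, fixed pointwise. The dual graph of the fiber over $\infty$ has no automorphism of order three. So $h$ preserves each of its components and acts trivially on its cohomology. By the Lefschetz formula on this fiber, the fixed locus of $h$ has Euler number $e(I_{12}^*)=18$ on $S$ and $e(I_6^*)=12$ on $S'$.

Being a symplectic involution, $t$ has exactly eight fixed points, and its differential at each of them is $-1$ (\cite{Ni}; see also \cite{vGS}). In particular $t$ preserves every branch of a fiber through a fixed point. It has no fixed point on a smooth fiber. On a fiber $I_1$ of $S$ it fixes only the node. On a fiber $I_2$ of $S'$ it exchanges the two components, since the section $(0,0)$ passes through the node of the Weierstrass model. Hence it has no fixed point there. The number of fixed points of $t$ over $\infty$ is thus $2$ on $S$ and $8$ on $S'$.

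Each component of the fiber over $\infty$ contains at most two of these points and is preserved by $h$. As $h$ has order three, it fixes all of them. A point is fixed by $th$ if and only if it is fixed by both $t$ and $h$. So $th$ has $2$ fixed points on $S$ and $8$ on $S'$.

By the Lefschetz formula, the traces of $t,h,th$ on $H^2$ are
$$6,\ 16,\ 0\ \mbox{ for }S,\qquad 6,\ 10,\ 6\ \mbox{ for }S'.$$
On both surfaces the eigenspaces $H^+$ and $H^-$ of $t$ have dimensions $14$ and $8$. The trace of $h$ on $H^\pm$ is $(\tr h\pm\tr th)/2$. This equals $8$ on $H^+(S)$, $H^+(S')$ and $H^-(S)$, and it equals $2$ on $H^-(S')$. As $H^\pm$ is defined over $\mathbf Q$, each of $\zeta$ and $\zeta^2$ has multiplicity $\big(\dim H^\pm-\tr (h|_{H^\pm})\big)/3$ in it. Removing $H^{2,0}$ and $H^{0,2}$, of types $(1,\zeta)$ and $(1,\zeta^2)$, we get the table.
\end{proof}

\subsection{The threefolds}
Fix an elliptic curve $E$ with points $e_2$ and $e_3$ of orders $2$ and $3$. Let $E'=E/\langle e_2\rangle$. Let $e_3'\in E'$ be the image of $e_3$, and let $e_2'$ generate the kernel of the dual isogeny $E'\to E$. We let $t$ and $h$ act on $E$ as the translations by $e_2$ and $e_3$, and on $E'$ as the translations by $e_2'$ and $e_3'$. The \'etale quotients
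$$X:=(S\times E)/\Gamma,\qquad Y:=(S'\times E')/\Gamma$$
are smooth projective threefolds with torsion canonical bundles.

\begin{prop}\label{equiv}
$\rd(X)\cong\rd(Y)$.
\end{prop}

The proof uses the following case of \cite{BM} Theorem 1.2 (see also \cite{BI}).

\begin{theorem}[Bridgeland--Maciocia]\label{bm}
Let $f:X\to\rp^1$ be a fibration in abelian surfaces on a smooth projective threefold with numerically trivial canonical class. Fix a polarization on $X$, and let $\sM$ be a three-dimensional irreducible component of the relative moduli space of stable sheaves on the fibers of $f$. Assume that $\sM$ is projective, that it dominates $\rp^1$, and that there is a universal sheaf on $\sM\times X$. Then $\sM$ is smooth and $\rd(\sM)\cong\rd(X)$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{equiv}]
The function $w=s^3$ defines fibrations $f:X\to\rp^1$ and $Y\to\rp^1$. To describe their generic fibers, consider the abelian surfaces over $K$
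$$A=(C\times E)/\langle(\tau,e_2)\rangle,\qquad A'=(C'\times E')/\langle(\tau',e_2')\rangle,$$
with the points $a=[(0,e_3)]\in A(K)$ and $a'=[(0,e_3')]\in A'(K)$. Then
\begin{equation}\label{generic}
X_K=\big(A\times_K\Spec\rc(s)\big)/\langle h\rangle,\qquad Y_K=\big(A'\times_K\Spec\rc(s)\big)/\langle h\rangle,
\end{equation}
where $h$ acts on the first factor as the translation by $a$, respectively by $a'$.

The natural map $\pi:A\to C'\times E'$ is an isogeny of degree two. Let $L_0$ be the pull-back under $\pi$ of the product principal polarization $\sO(0)\boxtimes\sO(0)$, so that $\chi(L_0)=2$. Translations act trivially on the N\'eron--Severi group. Hence the class of $L_0$ defines a geometrically connected component $\Pic^{L_0}(X_K)$ of the Picard scheme of $X_K$.

\begin{claim}\label{birat}
$\Pic^{L_0}(X_K)\cong Y_K$.
\end{claim}
\begin{proof}
We identify each elliptic curve with its dual. The kernel of $\widehat\pi:C'\times E'\to\widehat A$ has order two. It is contained in $\langle\tau'\rangle\times\langle e_2'\rangle$, which is the kernel of the dual of $C\times E\to C'\times E'$. The maps $A\to C'$ and $A\to E'$ have connected kernels, isomorphic to $E$ and $C$, so $\widehat\pi$ is injective on each factor. It follows that $\ker\widehat\pi=\langle(\tau',e_2')\rangle$, that is, $\widehat A=A'$.

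The homomorphism $\phi_{L_0}:A\to\widehat A$ attached to $L_0$ is $\widehat\pi\circ\pi$ up to sign, so $\phi_{L_0}(a)=\pm a'$. Identify $\widehat A$ with $\Pic^{L_0}(A)$ by tensoring with $L_0$. Then push-forward under the translation by $a$ becomes the translation by $-\phi_{L_0}(a)$. After conjugating by $-1_{A'}$ if necessary, this is the translation by $a'$. The claim now follows from \eqref{generic} by Galois descent.
\end{proof}

Next we compactify $\Pic^{L_0}(X_K)$ to a fine moduli space. Let $X_w$ be a general fiber of $f$, and let $c$ be the numerical class on $X$ of a line bundle of type $L_0$ on $X_w$. It has rank zero, $c_1(c)\equiv X_w$ and $\chi(c)=2$. Let $R\subset X$ be the image of $(\mbox{zero section})\times\{0\}\subset S\times E$. This curve is a copy of the $s$-line, so
\begin{equation}\label{three}
X_w\cdot R=3.
\end{equation}

\begin{claim}\label{stable}
There is a polarization $\ell$ on $X$ for which every semistable sheaf of class $c$ supported on a fiber of $f$ is stable.
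\end{claim}
\begin{proof}
Consider the effective divisors $D$ supported on fibers such that $X_w-D$ is numerically equivalent to an effective divisor. They form finitely many numerical classes, since the components of the fibers do, and since the degree of $D$ with respect to a fixed polarization is bounded.

For each such $D$ the class $G=2D-X_w$ is not numerically trivial, because $G\cdot R$ is odd by \eqref{three}. Therefore the quadratic form $\ell\mapsto G\cdot\ell^2$ on the N\'eron--Severi group is non-zero. Indeed, otherwise $G\cdot\ell^2=G^2\cdot\ell=0$ for ample $\ell$, contradicting the Hodge index theorem. We choose an ample $\ell$ at which none of these finitely many forms vanishes.

Suppose that $\sF$ is strictly semistable, of class $c$ and supported on a fiber. It has a subsheaf $\sF'$ whose Hilbert polynomial is $\lambda$ times that of $\sF$, with $0<\lambda<1$. The constant terms give $\chi(\sF')=2\lambda$, so $\lambda=1/2$. The leading terms then give $(2D-X_w)\cdot\ell^2=0$, where $D$ is the divisorial cycle of $\sF'$. Since $X_w-D$ is numerically equivalent to the cycle of $\sF/\sF'$, this contradicts the choice of $\ell$.
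\end{proof}

Line bundles on smooth fibers are stable. Those of type $L_0$ form an irreducible three-dimensional open subset of the projective moduli space of $\ell$-semistable sheaves on the fibers of $f$. Let $\sM$ be its closure. It is an irreducible component with generic fiber $\Pic^{L_0}(X_K)$ over $\rp^1$, and it consists of stable sheaves by Claim \ref{stable}. The integers $\chi(c)=2$ and $\chi(c\cdot[\sO_R])=3$ are coprime, so a universal sheaf exists (\cite{HL} Theorem 4.6.5). By Theorem \ref{bm}, $\sM$ is smooth and $\rd(\sM)\cong\rd(X)$.

The order of the canonical bundle is a derived invariant (\cite{Hu} Proposition 4.1), so $\omega_{\sM}$ is torsion. By Claim \ref{birat}, $\sM$ and $Y$ are then birational smooth minimal threefolds. They are connected by a sequence of flops between smooth projective threefolds \cite{Ko}, and each such flop is a derived equivalence (\cite{Br} Theorem 1.1). Hence $\rd(\sM)\cong\rd(Y)$.
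\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $B$ be an abelian variety of dimension $n-3$. By Proposition \ref{equiv}, the varieties $X\times B$ and $Y\times B$ are derived equivalent. The group $\Gamma$ acts trivially on $H(E\times B)$, and by Lemma \ref{table} every character occurring in $H(S)$ already occurs in $H^{1,1}(S)$. For $0<p,q<n$ we have $H^{p-1,q-1}(E\times B)\neq0$. So the characters occurring in $H^{p,q}(S\times E\times B)$ are exactly those occurring in $H^{1,1}(S)$, and there are four of them. The same argument for $S'$ gives six. The theorem follows from Lemma \ref{chars}.
\end{proof}

\begin{rmk}
The table in Lemma \ref{table} illustrates Proposition \ref{fixed}. The curve $E$ acts on $X$, and $E'$ acts on $Y$. The fixed locus of $e_2'$ on $Y$ consists of $8$ elliptic curves, one for each fixed point of $t$ on $S'$. This is the entry of type $(-1,1)$ for $S$. On $S$ the fixed points of $t$ form $h$-orbits of sizes $1,1,3,3$, so $e_2$ fixes $4$ elliptic curves on $X$. The non-trivial line bundles $L_\chi$ of order three are trivial on exactly $2$ of them. These are the entries of types $(-1,1)$ and $(-1,\zeta)$ for $S'$.
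\end{rmk}

\section{Proof of Theorem \ref{mainP}}

The notation of this section is independent of that of \S 4. We set
$$\Gamma=\langle h\rangle\times\langle k\rangle\cong\rz/4\times\rz/2,\qquad\sigma=h^2.$$

\subsection{Two dual abelian threefolds}
Let $\Gamma$ act on $\rc^3$ by
$$h(z_0,z_1,z_2)=(z_0,iz_1,z_2),\qquad k(z_0,z_1,z_2)=(z_0,z_1,-z_2).$$
Put $\theta=(1+i)/2$, so that $i\theta=\theta-1$. The lattices
$$\Lambda=\rz[i]^3+\rz\cdot(\theta,\theta,\theta),\qquad
\Lambda'=\big\{z\in\rz[i]^3\;\big|\;z_0+z_1+z_2\in(1+i)\rz[i]\big\}$$
are $\Gamma$-stable, and they are dual to each other under the imaginary part of the standard Hermitian form. Since $\Gamma$ preserves this form, $A':=\rc^3/\Lambda'$ is equivariantly isomorphic to the dual of the abelian threefold $A:=\rc^3/\Lambda$.

The coordinate $z_0$ maps $\Lambda$ onto $\theta\rz[i]$ and $\Lambda'$ onto $\rz[i]$. It therefore defines $\Gamma$-invariant morphisms with connected fibers
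$$A\longrightarrow B:=\rc/\theta\rz[i],\qquad A'\longrightarrow B':=\rc/\rz[i].$$
Let $\eta\in\Pic^0(B)$ be the element of order two which becomes trivial on the double cover $\rc/\rz[i]\to B$. The asymmetry between $A$ and $A'$ is contained in parts (ii) and (iii) below.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item[(i)] $-1$ is not an eigenvalue of $h$ on $H(A)$, $H(A')$, $H(A^\sigma)$ or $H(A'^\sigma)$.
\item[(ii)] $H(A'^\sigma,\beta)=0$ for every non-trivial $\beta\in\Pic^0(B')$.
\item[(iii)] $H(A^\sigma,\beta)=0$ for every $\beta\in\Pic^0(B)$ other than $\sO_B$ and $\eta$. Moreover, there is a non-zero $v\in H^{0,0}(A^\sigma,\eta)$ with $hv=-v$ and $kv=v$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point $z$ is fixed by $\sigma$ if and only if $(0,2z_1,0)$ lies in the lattice. Thus the components of $A^\sigma$ are indexed by $z_1\in\frac12\rz[i]/\theta\rz[i]$, and those of $A'^\sigma$ by $z_1\in\theta\rz[i]/\rz[i]$. In both cases there are two components. The neutral components are
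$$G=\rc^2/\rz[i]^2,\qquad G'=\rc^2\big/\big\{(z_0,z_2)\in\rz[i]^2\;\big|\;z_0+z_2\in(1+i)\rz[i]\big\}.$$

The group automorphism $h$ is the identity on the neutral component, so it acts on the other component by a translation. Hence it is trivial on $H(A^\sigma)$ and $H(A'^\sigma)$. Its eigenvalues on $H^1(A,\rc)$ and $H^1(A',\rc)$ are $1,1,1,1,i,-i$, so its eigenvalues on the exterior algebras are $1$ and $\pm i$. This proves (i).

The lattice of $G'$ surjects onto that of $B'$. So a non-trivial $\beta$ stays non-trivial on both components of $A'^\sigma$, which proves (ii).

The image of the lattice of $G$ in that of $B$ is $\rz[i]$. So only $\sO_B$ and $\eta$ become trivial on the components of $A^\sigma$. Identify the non-neutral component $G+(0,\frac12,0)$ with $G$ by the coordinates $(z_0,z_2)$. On it $h$ is the translation by
$$\Big(0,\frac{i-1}2,0\Big)\equiv(\theta,0,\theta)\pmod\Lambda,$$
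and $k$ acts by $(z_0,z_2)\mapsto(z_0,-z_2)$. The trivializing section of $\eta$ on $\rc/\rz[i]$ changes sign under the deck transformation $z_0\mapsto z_0+\theta$. Let $v$ be its pull-back to the non-neutral component, extended by zero on $G$. Then $hv=-v$ and $kv=v$.
\end{proof}

\subsection{The construction}
Let $E$ be an elliptic curve with a point $e$ of order two, and let $S$ be a K3 surface with a fixed point free involution $\epsilon$. We let $\Gamma$ act on $W:=\rp^1\times E\times S$ by
$$h(u,x,y)=(iu,x+e,y),\qquad k(u,x,y)=(u,-x,\epsilon(y)).$$
The elements $h^jk$ have no fixed points on $S$, and $h^{\pm1}$ have none on $E$. So $\sigma$ is the only non-trivial element with fixed points, and $W^\sigma=\{0,\infty\}\times E\times S$. Note that $h$ acts trivially on $H(W)$ and on $H(W^\sigma)$.

Let $T$ be the dual of the given abelian variety $P$, so that $\Pic^0(T)=P$. Choose an ample line bundle $\Theta$ on $T$, and let $\rho:Z\to T$ be the double cover with $\rho_*\sO_Z=\sO_T\oplus\Theta^{-1}$ branched along a smooth member of $|\Theta^{\otimes2}|$. We let $h$ act on $Z$ as the covering involution, and $k$ as the identity. We need three properties of $\alpha\in\Pic^0(T)$.
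\begin{enumerate}
\item[(a)] If $\alpha\neq\sO_T$, then $\rho^*\alpha\neq\sO_Z$. Indeed $H^0(T,\alpha\oplus(\alpha\otimes\Theta^{-1}))=0$.
\item[(b)] If $\alpha\neq\sO_T$, then $h$ acts as $-1$ on $H(Z,\alpha)$. Indeed the invariant part is $H(T,\alpha)=0$ by \eqref{inv}.
\item[(c)] For every $\alpha$, the anti-invariant part of $H^{g,0}(Z,\alpha)$ is $H^0(T,\Theta\otimes\alpha)\neq0$.
\end{enumerate}

Now consider the diagonal actions of $\Gamma$ on
$$M=A\times W\times Z,\qquad M'=A'\times W\times Z.$$
The only non-trivial element with fixed points is $\sigma$. Its fixed loci $A^\sigma\times W^\sigma\times Z$ and $A'^\sigma\times W^\sigma\times Z$ have pure codimension two. As in \S 3.2 we obtain smooth projective varieties of dimension $g+7$
$$X:=Q(M),\qquad Y:=Q(M').$$

\begin{proof}[Proof of Theorem \ref{mainP}]
By Lemmas \ref{nodes} (i) and \ref{dual},
$$\rd(X)\cong\rd^\Gamma(M)\cong\rd^\Gamma(M')\cong\rd(Y).$$

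The $\Gamma$-invariant holomorphic one-forms on $M$ and on $M'$ are spanned by $dz_0$ and by the forms coming from $T$. Hence $q(X)=q(Y)=g+1$. The invariant morphism $M\to B\times T$ induces a morphism $X\to B\times T$. The pull-back $\Pic^0(B\times T)\to\Pic^0(M)$ is injective, by (a) and because $A\to B$ has connected fibers. So the pull-back to $\Pic^0(X)$ is injective too, and it is an isomorphism for reasons of dimension. The same argument applies to $Y$, and we get
$$\Pic^0(X)=\Pic^0(B)\times P,\qquad\Pic^0(Y)=\Pic^0(B')\times P.$$

For $L=\beta\boxtimes\alpha$, Lemma \ref{nodes} (ii) and the K\"unneth formula give
\begin{equation}\label{total}
H(X,L)\cong\big(H(A,\beta)\otimes H(W)\otimes H(Z,\alpha)\big)^\Gamma\oplus\big(H(A^\sigma,\beta)\otimes H(W^\sigma)\otimes H(Z,\alpha)\big)^\Gamma,
\end{equation}
where the bidegrees in the second summand are shifted by $(1,1)$. The same formula holds for $Y$, with $A'$ in place of $A$. Suppose that $L$ is non-trivial. There are three cases.

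If $\beta$ is trivial, then $\alpha$ is not, and $h$ acts as $-1$ on $H(Z,\alpha)$ by (b). Since $h$ is trivial on $H(W)$ and $H(W^\sigma)$, Lemma \ref{lattice} (i) shows that neither tensor product has a non-zero $h$-invariant vector. So $L$ has no cohomology. This applies to both $X$ and $Y$.

If $\beta$ is non-trivial, and different from $\eta$ in the case of $X$, then the first summand vanishes because $\beta$ stays non-trivial on $A$, respectively on $A'$. The second summand vanishes by Lemma \ref{lattice} (ii) and (iii). Together with the previous case, this proves that $V(Y)=\{\sO_Y\}$ and that $V(X)\subset\{\sO_X\}\sqcup P'$, where $P':=\{\eta\}\times P$.

Finally, let $\beta=\eta$ and let $\alpha$ be arbitrary. Take $v$ as in Lemma \ref{lattice} (iii), and a non-zero anti-invariant $\xi\in H^{g,0}(Z,\alpha)$ as in (c). Then $v\otimes1\otimes\xi$ is a non-zero $\Gamma$-invariant element of $H^{g,0}(M^\sigma,L)$. Hence $H^{g+1,1}(X,L)\neq0$, and $P'\subset V^1(\Omega_X^{g+1})$.
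\end{proof}

\begin{rmk}
The second summand of \eqref{total} only contributes to bidegrees $(p,q)$ with $0<p,q<\dim X$. This is why the construction leaves the loci $V^k(\omega_X)$ untouched.
\end{rmk}

\section{An application to abelian covers}

\begin{proof}[Proof of Corollary \ref{cover}]
We follow the argument of Dwyer and Fried \cite{DF}. For a variety $U$ put $H=H_1(U,\rz)/{\rm torsion}$. The cellular chain complex of $U^{\rm ab}$ is a bounded complex of finitely generated free $\rc[H]$-modules. The support of its homology is therefore
$$\Sigma(U):=\big\{\chi\in{\rm Hom}(H,\rc^*)\;\big|\;H_*(U,\rc_\chi)\neq0\big\},$$
and $H_*(U^{\rm ab},\rc)$ is finite-dimensional if and only if $\Sigma(U)$ is finite.

The unitary characters of $H$ correspond bijectively to the points of $\Pic^0(U)$. By the Hodge decomposition with unitary coefficients, those lying in $\Sigma(U)$ correspond to the points of $V(U)$. By Simpson's theorem \cite{Sim}, $\Sigma(U)$ is a finite union of torsion translates of subtori, so its unitary points are Zariski dense in it. Thus $\Sigma(U)$ is finite if and only if $V(U)$ is. The varieties of Theorem \ref{mainP} therefore have the required property.
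\end{proof}

\end{document}
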